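\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Om#1#2{\ensuremath{\overline{\Omega}_{#1}{\pv{#2}}}}
\newcommand\malcev{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Problem}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Examp}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform equidivisibility and profinite coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \pv V be a pseudovariety of semigroups closed under two-sided
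  Karnofsky--Rhodes expansion. We characterize the families of pro-\pv
  V semigroups whose \pv V-coproduct is equidivisible. It follows that
  a \pv V-coproduct of equidivisible pro-\pv V semigroups is
  equidivisible if it has finitely many factors, or if its factors are
  finitely generated. In contrast, there is an equidivisible pro-\pv V
  semigroup such that the \pv V-coproduct of infinitely many copies of
  it is never equidivisible. This settles both parts of a problem of
  Almeida and Costa. We also determine all pseudovarieties for which
  finite coproducts, or arbitrary coproducts, preserve
  equidivisibility.
\end{abstract}

\maketitle

\section{Introduction}

In a free semigroup, two factorizations of the same element can always
be refined to a common one. Semigroups with this property are called
\emph{equidivisible}. They go back to Levi~\cite{Levi} and were
investigated by McKnight and Storey~\cite{MS}, who showed that they
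include the completely simple semigroups and that they are closed
under free products. Free profinite semigroups are also
equidivisible~\cite{AC09,HRS}, a fact that underlies the
representation of pseudowords by labeled linear orders~\cite{ACCZ}.
Almeida and Costa~\cite{AC17} proved that the finitely generated free
pro-\pv V semigroups are all equidivisible exactly when the
pseudovariety \pv V consists of completely simple semigroups or is
closed under two-sided Karnofsky--Rhodes expansion. Equidivisibility
of relatively free profinite semigroupoids is treated in~\cite{ACG}.

The profinite counterpart of the free product is the \pv V-coproduct.
For \pv V closed under two-sided Karnofsky--Rhodes expansion, Almeida
and Costa~\cite{AC22} found two classes of equidivisible pro-\pv V
semigroups that it preserves. The KR-covers are closed under arbitrary
\pv V-coproducts \cite[Theorem~7.1]{AC22}, and the equidivisible
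semigroups that are finitely generated and letter super-cancellative
are closed under finite \pv V-coproducts \cite[Theorem~9.2]{AC22}. A
nontrivial finite group with a zero adjoined is equidivisible and lies
in neither class. They asked whether all equidivisible pro-\pv V
semigroups form a class closed under \pv V-coproducts, and whether at
least the finitely generated ones are closed under finite \pv
V-coproducts \cite[Problem~9.3]{AC22}.

We show that, for every such \pv V, the first question has a negative
answer and the second has a positive answer. Our main result states
that a \pv V-coproduct is equidivisible if and only if its factors are
\emph{uniformly} equidivisible, a condition on the size of their
finite quotients which does not involve~\pv V (Theorem~\ref{t:main}).
Finite families of equidivisible profinite semigroups always satisfy
it. Thus, finite \pv V-coproducts preserve equidivisibility, with no
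hypothesis of cancellation or of finite generation. We also
characterize the finitely generated equidivisible profinite semigroups
by a lifting property (Theorem~\ref{t:lifting}), and deduce that every
\pv V-coproduct of finitely generated equidivisible pro-\pv V
semigroups is equidivisible, however many factors it has
(Theorem~\ref{t:fg-coproduct}).

Some finiteness assumption is nevertheless needed. Using contractions
of a Cantor space, we construct an equidivisible profinite semigroup,
with locally trivial finite quotients, such that no coproduct of
infinitely many copies of it is equidivisible
(Theorem~\ref{t:counterexample}). Finally, we drop the assumption
on~\pv V and determine exactly when finite, or arbitrary, \pv
V-coproducts preserve equidivisibility
(Theorem~\ref{t:classification}).

Our arguments build on two earlier ideas. One is the quasi-order of
2-factorizations from~\cite[Section~4]{ACCZ}. The other is to record
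the strongly connected components that a word visits in a two-sided
Cayley graph, as in the two-sided connected expansion
of~\cite[Section~4]{AC17}.

\section{Preliminaries}

We use \cite{Almeida,RS} as general references for pseudovarieties and
profinite semigroups. The monoid obtained by adding a new identity $I$
to a semigroup $S$ is denoted $S^I$. If $S$ is profinite, then $I$ is
an isolated point. Homomorphisms are extended by $I\mapsto I$. A
profinite semigroup is \emph{finitely generated} if some finite subset
generates a dense subsemigroup. We write $s^{\omega+k}$ for $\lim_n
s^{n!+k}$ and \Om AV for the free pro-\pv V semigroup on~$A$. Finite
continuous homomorphic images of pro-\pv V semigroups belong to~\pv V
\cite[Proposition~3.7]{Almeida}.

The \emph{\pv V-coproduct} of a nonempty family $(S_j)_{j\in J}$ of
pro-\pv V semigroups is a pro-\pv V semigroup $Q=\coprod^{\pv V}_{j\in
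  J}S_j$, equipped with continuous homomorphisms $\iota_j:S_j\to Q$,
such that any continuous homomorphisms $\psi_j:S_j\to T$ into a
pro-\pv V semigroup are of the form $\psi_j=\psi\circ\iota_j$ for a
unique continuous homomorphism $\psi:Q\to T$. It exists, and the sets
$\iota_j(S_j)$ generate a dense subsemigroup of it
\cite[Proposition~3.1 and its proof]{AC22}.

We denote by \pv{Sl}, \pv{CS}, \pv{LI} and \pv{LG} the pseudovarieties
of finite semilattices, completely simple semigroups, locally trivial
semigroups and local groups. A finite semigroup $R$ is in \pv{LI} when
$ere=e$ for every $r\in R$ and every idempotent $e\in R$. It is in
\pv{LG} when all its idempotents lie in its minimum ideal. We use the
following standard facts. A pseudovariety is contained in \pv{LG} if
and only if it does not contain~\pv{Sl}. If $R\in\pv{LI}$, then the
minimum ideal of $R$ satisfies the identity $xyz=xz$, and it contains
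every idempotent and every product of at least $|R|$ elements.

A homomorphism $R\to U$ of finite semigroups is an
\emph{\pv{LI}-morphism} if every nonempty preimage of an idempotent
belongs to~\pv{LI}. The Mal'cev product $\pv{LI}\malcev\pv V$ is the
pseudovariety generated by the domains of the \pv{LI}-morphisms into
members of~\pv V. It contains both \pv{LI} and~\pv V.

\begin{Thm}[\cite{AC17}]
  \label{t:known}
  Let \pv V be a pseudovariety of semigroups.
  \begin{enumerate}
  \item \pv V is closed under two-sided Karnofsky--Rhodes expansion if
    and only if\/ $\pv V=\pv{LI}\malcev\pv V$.
  \item \Om AV is equidivisible for every finite alphabet $A$ if and
    only if\/ $\pv V=\pv{LI}\malcev\pv V$ or $\pv V\subseteq\pv{CS}$.
  \end{enumerate}
\end{Thm}

The first item, which is derived in~\cite{AC17} from work of Rhodes,
Tilson and Weil, allows us to work with the equality $\pv
V=\pv{LI}\malcev\pv V$ throughout.

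\section{Uniform equidivisibility}

\subsection{The quasi-order of 2-factorizations}

Following~\cite{ACCZ}, a \emph{2-factorization} of $s\in S^I$ is a pair
$(u,v)\in S^I\times S^I$ such that $uv=s$, and we put
\begin{equation*}
  (u,v)\leq(x,y)\quad\text{if}\quad
  ut=x\ \text{ and }\ v=ty\ \text{ for some }t\in S^I.
\end{equation*}
This is a quasi-order. We denote the associated equivalence by $\sim$,
the class of $(u,v)$ by $[u,v]$, and the partially ordered set of
classes of 2-factorizations of $s$ by $\mathfrak L(s)$. Its minimum is
$[I,s]$ and its maximum is $[s,I]$. The semigroup $S$ is
\emph{equidivisible} when $\mathfrak L(s)$ is a chain for every $s\in
S$.

The quasi-order is preserved by homomorphisms and by the mappings
$(u,v)\mapsto(pu,vq)$, where $p,q\in S^I$. We may therefore write
$p[u,v]q=[pu,vq]$, and we extend this notation to sets of classes.

\subsection{Equidivisible homomorphisms}

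The finite quotients of an equidivisible profinite semigroup need not
be equidivisible. What they inherit is a relative version of the
property.

\begin{Def}[Equidivisible homomorphism, width]
  A homomorphism $\lambda:R\to T$ is \emph{equidivisible} if
  $(\lambda(u),\lambda(v))$ and $(\lambda(x),\lambda(y))$ are
  comparable whenever $uv=xy$ in $R^I$.

  Let $\varphi:S\to T$ be a continuous homomorphism from a profinite
  semigroup into a finite semigroup. The \emph{width} $\wid(\varphi)$
  is the least order of a finite semigroup $R$ for which there is a
  commutative diagram
  \begin{equation*}
    \xymatrix@C=14mm{
      & S\ar[d]^{\varphi}\ar@{-->}[ld]_{\rho}\\
      R\ar[r]_{\lambda} & T
    }
  \end{equation*}
  of continuous homomorphisms with $\lambda$ equidivisible. If there
  is no such diagram, then $\wid(\varphi)=\infty$.
\end{Def}

Composing an equidivisible homomorphism with arbitrary homomorphisms,
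on either side, gives an equidivisible homomorphism. Hence, $\rho$ may
always be taken onto. Moreover, if $\nu:S'\to S$ and $\mu:T\to T'$ are
continuous homomorphisms, with $S'$ profinite and $T'$ finite, then
\begin{equation}
  \label{eq:width}
  \wid(\mu\circ\varphi\circ\nu)\leq\wid(\varphi).
\end{equation}

The ``if'' part of the next lemma is the compactness argument used in
\cite[Section~4]{AC17} and in \cite[Theorem~6.1]{AC22}.

\begin{Lemma}
  \label{l:finite-width}
  A profinite semigroup $S$ is equidivisible if and only if every
  continuous homomorphism from $S$ into a finite semigroup has finite
  width.
\end{Lemma}

\begin{proof}
  We extend each congruence on $S$ to $S^I$ by making $\{I\}$ a class.

  Suppose that $S$ is equidivisible and let $\varphi:S\to T$ be a
  continuous homomorphism with $T$ finite. The quadruples
  $(u,v,x,y)\in(S^I)^4$ such that $(\varphi(u),\varphi(v))$ and
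  $(\varphi(x),\varphi(y))$ are incomparable form a closed set. Its
  image $B$ under $(u,v,x,y)\mapsto(uv,xy)$ is compact and, as $S$ is
  equidivisible, disjoint from the diagonal. The clopen congruences
  contained in the kernel of $\varphi$ are closed under finite
  intersections, and their intersection is the diagonal. So one of
  them, say $\theta$, is disjoint from~$B$. The induced homomorphism
  $S/\theta\to T$ is then equidivisible.

  Conversely, suppose that all widths are finite and let $uv=xy$. For
  a clopen congruence $\theta$, consider the closed sets
  \begin{equation*}
    E_\theta=\{t\in S^I: ut\mathrel\theta x,\ v\mathrel\theta ty\},
    \qquad
    F_\theta=\{t\in S^I: xt\mathrel\theta u,\ y\mathrel\theta tv\}.
  \end{equation*}
  They decrease with $\theta$. Since $S\to S/\theta$ has finite width,
  they are not both empty. If $E_\theta$ and $F_{\theta'}$ were empty,
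  then both sets would be empty for $\theta\cap\theta'$. By symmetry,
  we may thus assume that every $E_\theta$ is nonempty. By
  compactness, some $t$ belongs to all of them, and then $ut=x$ and
  $v=ty$.
\end{proof}

\begin{Def}[Uniformly equidivisible family]
  A family $(S_j)_{j\in J}$ of profinite semigroups is \emph{uniformly
    equidivisible} if, for every finite semigroup $T$ and every choice
  of one continuous homomorphism $\varphi_j:S_j\to T$ for each $j\in
  J$, we have $\sup_{j\in J}\wid(\varphi_j)<\infty$.
\end{Def}

\begin{Remark}
  \label{r:finite-families}
  By Lemma~\ref{l:finite-width}, the members of a uniformly
  equidivisible family are equidivisible, and every finite family of
  equidivisible profinite semigroups is uniformly equidivisible. A
  family that splits into finitely many uniformly equidivisible
  subfamilies is uniformly equidivisible.
\end{Remark}

\begin{Examp}
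  \label{eg:KR}
  Every family of KR-covers is uniformly equidivisible. Indeed, fix a
  finite generating set for each subsemigroup $U$ of a finite
  semigroup~$T$. Every continuous homomorphism from a KR-cover onto
  $U$ factors continuously through the projection $U^{\mathrm{KR}}\to
  U$ of the corresponding two-sided Karnofsky--Rhodes expansion
  \cite[Lemma~5.2]{AC22}. The semigroup $U^{\mathrm{KR}}$ is finite,
  and \cite[Lemma~6.3]{AC22} says that this projection is
  equidivisible. So the widths are at most $\max_U|U^{\mathrm{KR}}|$.
\end{Examp}

\section{Profinite coproducts of equidivisible semigroups}

We can now state our main result.

\begin{Thm}
  \label{t:main}
  Let \pv V be a pseudovariety such that $\pv V=\pv{LI}\malcev\pv V$,
  and let $(S_j)_{j\in J}$ be a nonempty family of pro-\pv V
  semigroups. Then $\coprod^{\pv V}_{j\in J}S_j$ is equidivisible if
  and only if $(S_j)_{j\in J}$ is uniformly equidivisible. The ``only
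  if'' part holds for every pseudovariety~\pv V.
\end{Thm}

We shall deduce the theorem from the following statement about finite
semigroups.

\begin{Prop}
  \label{p:gluing}
  Suppose that $\pv V=\pv{LI}\malcev\pv V$. Let $T,R_1,\ldots,R_k\in\pv
  V$ and let $\lambda_i:R_i\to T$ be equidivisible homomorphisms. Then
  there are $R\in\pv V$, homomorphisms $\mu_i:R_i\to R$, and an
  equidivisible homomorphism $\bar\lambda:R\to T$ such that
  $\bar\lambda\circ\mu_i=\lambda_i$ for every~$i$.
\end{Prop}

\subsection{A congruence on the free product}

Fix the data of Proposition~\ref{p:gluing}, with the $R_i$ pairwise
disjoint. Let $P=R_1*\cdots*R_k$ be their free product as semigroups,
and let $\lambda:P\to T$ be the homomorphism extending
the~$\lambda_i$. Each $w\in P$ is uniquely a product $r_1\cdots r_n$
of elements of $\bigcup_iR_i$ in which consecutive factors belong to
different semigroups~$R_i$. We call these factors the \emph{blocks}
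of~$w$. The 2-factorizations of $w$ are the pairs
\begin{equation}
  \label{eq:cuts}
  (r_1\cdots r_{h-1}a,\ b\,r_{h+1}\cdots r_n),
\end{equation}
where $1\leq h\leq n$ and $(a,b)$ is a 2-factorization of $r_h$ in the
semigroup $R_i$ that contains it.

For $w\in P^I$, let
\begin{equation*}
  C(w)=\{[\lambda(u),\lambda(v)]: u,v\in P^I,\ uv=w\}.
\end{equation*}
This is a nonempty subset of $\mathfrak L(\lambda(w))$, so it
determines $\lambda(w)$. For all $p,q\in P^I$ we have
\begin{equation}
  \label{eq:product}
  C(p)\lambda(q)\cup\lambda(p)C(q)\subseteq C(pq).
\end{equation}
By~\eqref{eq:cuts}, equality holds when the product $pq$ is
\emph{reduced}, meaning that $p=I$, or $q=I$, or the last block of $p$
and the first block of $q$ belong to different semigroups~$R_i$. Since
equality may fail for other products, we pass to the congruence on $P$
defined by
\begin{equation*}
  w\equiv w'\quad\text{if}\quad
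  C(pwq)=C(pw'q)\ \text{ for all }p,q\in P^I.
\end{equation*}
Let $R=P/{\equiv}$. As $w\equiv w'$ implies $\lambda(w)=\lambda(w')$,
there is an induced homomorphism $\bar\lambda:R\to T$.

\begin{Lemma}
  \label{l:R-finite}
  The semigroup $R$ is finite and $\bar\lambda$ is equidivisible.
\end{Lemma}

\begin{proof}
  Only finitely many elements of $P$ have a single block. Any other
  element has the form $w=rmr'$, where $r$ and $r'$ are its first and
  last blocks and $m\in P^I$ is the product of the remaining blocks.
  The equality case of~\eqref{eq:product} gives
  \begin{equation*}
    C(pwq)=C(pr)\lambda(mr'q)\cup\lambda(pr)C(m)\lambda(r'q)
    \cup\lambda(prm)C(r'q).
  \end{equation*}
  Thus, the $\equiv$-class of $w$ is determined by $r$, $r'$,
  $\lambda(m)$ and $C(m)$, and so $R$ is finite.

  Two pairs of the form~\eqref{eq:cuts} with different values of $h$
  are comparable already in~$P$. If the value of $h$ is the same, then
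  their images under $\lambda$ are comparable because the $\lambda_i$
  are equidivisible. Hence, every $C(w)$ is a chain. If $uv\equiv xy$,
  then $[\lambda(u),\lambda(v)]$ and $[\lambda(x),\lambda(y)]$ both
  belong to the chain $C(uv)=C(xy)$. Therefore, $\bar\lambda$ is
  equidivisible.
\end{proof}

It remains to see that $R$ belongs to~\pv V. Say that $w\in P$ is a
\emph{barrier} if
\begin{equation}
  \label{eq:barrier}
  C(pwq)=C(pw)\lambda(q)\cup\lambda(p)C(wq)
  \quad\text{for all }p,q\in P^I.
\end{equation}
By~\eqref{eq:product}, the right side is always contained in the left
side.

\begin{Lemma}
  \label{l:barriers}
  If $w\in P$ has at least two blocks, or belongs to the minimum ideal
  of some $R_i$, then $w$ is a barrier.
\end{Lemma}

\begin{proof}
  In the first case, write $w$ as a reduced product $w_1w_2$ with
  $w_1,w_2\in P$. Then $(pw_1)(w_2q)$ is also reduced, whence
  \begin{align*}
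    C(pwq)&=C(pw_1)\lambda(w_2q)\cup\lambda(pw_1)C(w_2q)\\
    &\subseteq C(pw)\lambda(q)\cup\lambda(p)C(wq).
  \end{align*}

  Suppose now that $w$ belongs to the minimum ideal $K$ of~$R_i$.
  Write $p=p_0s$ and $q=s'q_0$, where $s,s'\in R_i^I$, the element
  $p_0$ does not end with a block from $R_i$, and $q_0$ does not begin
  with one. Then
  \begin{equation*}
    C(pwq)=C(p_0)\lambda(swq)\cup\lambda(p_0)C(sws')\lambda(q_0)
    \cup\lambda(pws')C(q_0).
  \end{equation*}
  In view of~\eqref{eq:product}, it suffices to prove that
  \begin{equation*}
    C(sws')\subseteq C(sw)\lambda(s')\cup\lambda(s)C(ws').
  \end{equation*}
  Let $ab=sws'$, so that $a,b\in R_i^I$, and write $w=w_1w_2$ with
  $w_1,w_2\in K$. As $\lambda_i$ is equidivisible, the pair
  $(\lambda(a),\lambda(b))$ is comparable with
  $(\lambda(sw_1),\lambda(w_2s'))$. By left-right symmetry, we may
  assume that it lies below it. Then $\lambda(b)=t\lambda(w_2s')$ for
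  some $t\in T^I$. Since $w_2\in K$, the elements $w_2$ and $w_2s'$
  are $\mathcal R$-equivalent, so $w_2s'z=w_2$ for some $z\in R_i^I$.
  It follows that
  \begin{equation*}
    a\cdot bz=sw_1w_2s'z=sw
    \quad\text{and}\quad
    \lambda(bzs')=t\lambda(w_2s'zs')=t\lambda(w_2s')=\lambda(b).
  \end{equation*}
  Hence, $[\lambda(a),\lambda(b)]=[\lambda(a),\lambda(bz)]\lambda(s')$
  belongs to $C(sw)\lambda(s')$.
\end{proof}

\begin{Lemma}
  \label{l:absorption}
  Let $x,y\in P$ be such that $\lambda(x)=\lambda(y)$ is idempotent.
  If $x$ is a barrier, then $x^2yx^2\equiv x^5$.
\end{Lemma}

\begin{proof}
  Let $e=\lambda(x)$ and $p,q\in P^I$. We apply~\eqref{eq:barrier} to
  the second occurrence of $x$ in $px^2yx^2q$, and then to the third:
  \begin{align*}
    C(px^2yx^2q)
    &=C(px^2)\,e\lambda(q)\ \cup\ \lambda(p)e\,C(xyx^2q)\\
    &=C(px^2)\,e\lambda(q)\ \cup\ \lambda(p)e\,C(xyx)\,e\lambda(q)
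      \ \cup\ \lambda(p)e\,C(x^2q).
  \end{align*}
  If $uv=e$ in $T^I$, then $(e,e)\leq(eu,ve)\leq(e,e)$, as witnessed
  by $u$ and by $v$, respectively. Therefore, $e\,C(xyx)\,e=\{[e,e]\}$.
  So the displayed set is the same for all $y\in\lambda^{-1}(e)$,
  including $y=x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gluing}]
  Let $\mu_i$ be the restriction to $R_i$ of the quotient mapping
  $P\to R$. By Lemma~\ref{l:R-finite}, we only have to show that
  $R\in\pv V$. Lemma~\ref{l:absorption} yields the following property:
  \begin{itemize}
  \item[$(*)$] if $f\in R$ is an idempotent represented by a barrier,
    then $fgf=f$ for every $g\in R$ such that
    $\bar\lambda(g)=\bar\lambda(f)$.
  \end{itemize}

  Suppose first that $\pv V\subseteq\pv{LG}$. Let $x\in P$ represent
  an idempotent $f$ of~$R$. If $x$ lies in some $R_i$, then $f$ is also
  represented by the idempotent power of $x$, which belongs to the
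  minimum ideal of~$R_i$. Otherwise, $x$ has at least two blocks. In
  both cases $f$ is represented by a barrier, by
  Lemma~\ref{l:barriers}. By~$(*)$, $\bar\lambda$ is an
  \pv{LI}-morphism, whence $R\in\pv{LI}\malcev\pv V=\pv V$.

  In the remaining case, \pv V contains~\pv{Sl}. Let
  $Z=R_1\cup\cdots\cup R_k\cup\{0\}$, where $0$ is a new zero and the
  product of elements of different semigroups $R_i$ is~$0$. The
  semigroup $Z$ embeds in the direct product of the semigroups
  $R_i\cup\{0\}$, each of which is a quotient of the product of $R_i$
  with the two-element semilattice. Hence, $Z\in\pv V$. Let
  $\zeta:P\to Z$ be the homomorphism extending the inclusions of
  the~$R_i$, and consider the finite semigroup
  \begin{equation*}
    R'=\{(w/{\equiv},\zeta(w)):w\in P\}\subseteq R\times Z.
  \end{equation*}
  We claim that the homomorphism $R'\to T\times Z$ given by
  $(g,z)\mapsto(\bar\lambda(g),z)$ is an \pv{LI}-morphism. Let $(e,z)$
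  be an idempotent in its image. If $z\neq0$, then $\zeta^{-1}(z)$ is
  a singleton, and so is the preimage of $(e,z)$. If $z=0$, then every
  element of the preimage comes from some $w$ with at least two
  blocks, which is a barrier, and so the preimage belongs to \pv{LI}
  by~$(*)$. This proves the claim. Thus, $R'\in\pv{LI}\malcev\pv V=\pv
  V$, and its quotient $R$ also belongs to~\pv V.
\end{proof}

\subsection{From finite semigroups to coproducts}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $Q=\coprod^{\pv V}_{j\in J}S_j$.

  Suppose that the family is uniformly equidivisible. By
  Lemma~\ref{l:finite-width} and~\eqref{eq:width}, it suffices to show
  that every continuous homomorphism $\varphi$ from $Q$ onto a finite
  semigroup $T$ has finite width. Note that $T\in\pv V$. There is an
  integer $m$ such that, for every $j$, we can write
  $\varphi\circ\iota_j=\lambda_j\circ\rho_j$, where $\rho_j:S_j\to R_j$
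  is a continuous onto homomorphism, $|R_j|\leq m$, and $\lambda_j$ is
  equidivisible. Each $R_j$ belongs to~\pv V. If we take the
  underlying set of each $R_j$ inside $\{1,\ldots,m\}$, then only
  finitely many distinct pairs $(R_j,\lambda_j)$ occur. Applying
  Proposition~\ref{p:gluing} to them, we get $R\in\pv V$, an
  equidivisible homomorphism $\bar\lambda:R\to T$, and homomorphisms
  $\mu_j:R_j\to R$ such that $\bar\lambda\circ\mu_j=\lambda_j$ for
  every $j\in J$. Let $\rho:Q\to R$ be the continuous homomorphism
  such that $\rho\circ\iota_j=\mu_j\circ\rho_j$ for every~$j$:
  \begin{equation*}
    \xymatrix@C=14mm{
      S_j\ar[r]^{\iota_j}\ar[d]_{\rho_j}
      & Q\ar@{-->}[d]^{\rho}\ar[rd]^{\varphi}\\
      R_j\ar[r]_{\mu_j} & R\ar[r]_{\bar\lambda} & T.
    }
  \end{equation*}
  We have $\bar\lambda\circ\rho\circ\iota_j=\varphi\circ\iota_j$ for
  every $j$, whence $\bar\lambda\circ\rho=\varphi$. Therefore,
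  $\wid(\varphi)\leq|R|$.

  Conversely, let \pv V be any pseudovariety and suppose that $Q$ is
  equidivisible. Let $\varphi_j:S_j\to T$ be continuous homomorphisms
  into a finite semigroup. Let $U$ be the direct product of the
  finitely many distinct subsemigroups of $T$ of the form
  $\varphi_j(S_j)$. Then $U\in\pv V$. Define $\psi_j:S_j\to U$ to be
  $\varphi_j$ in the component $\varphi_j(S_j)$, and a constant mapping
  with idempotent value in each of the other components. The $\psi_j$
  induce a continuous homomorphism $\psi:Q\to U$, which has finite
  width by Lemma~\ref{l:finite-width}. Each $\varphi_j$ is the
  composite of $\psi\circ\iota_j$ with a homomorphism $U\to T$, and so
  $\wid(\varphi_j)\leq\wid(\psi)$ by~\eqref{eq:width}.
\end{proof}

Together with Remark~\ref{r:finite-families}, the theorem gives the
following.

\begin{Cor}
  \label{c:finite}
  If\/ $\pv V=\pv{LI}\malcev\pv V$, then the \pv V-coproduct of
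  finitely many pro-\pv V semigroups is equidivisible if and only if
  each of them is equidivisible.\qed
\end{Cor}

A finite coproduct of finitely generated semigroups is finitely
generated, so this answers the second question of
\cite[Problem~9.3]{AC22} affirmatively.

\begin{Remark}
  Corollary~\ref{c:finite} contains \cite[Theorem~9.2]{AC22}. Recall
  that a profinite semigroup $S$ with a finite generating set $A$ is
  \emph{letter super-cancellative} if each of the equalities $ua=vb$
  and $au=bv$, with $a,b\in A$ and $u,v\in S^I$, forces $a=b$ and
  $u=v$. Since $S=S^IA$, for equidivisible $S$ this just says that
  $A\cap S^2=\emptyset$. Equivalently, each $a\in A$ has a nonzero
  image under some continuous homomorphism into the two-element null
  semigroup; note here that $S\setminus\{a\}=(A\setminus\{a\})\cup S^2$
  is closed when $a\notin S^2$. As that null semigroup belongs
  to~\pv{LI}, the last condition passes from the factors to their \pv
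  V-coproduct.
\end{Remark}

\section{Finitely generated equidivisible profinite semigroups}

In \cite[Theorem~8.9]{AC22}, the finitely generated profinite
semigroups that are equidivisible and letter super-cancellative are
characterized by a lifting property with respect to two-sided
Karnofsky--Rhodes expansions. We give a characterization of the same
kind in which cancellation plays no role. It uses a variant of the
two-sided connected expansion of~\cite{AC17} that does not depend on a
choice of generators. Its multiplication is modeled on the expansions
by sets of factorizations of Birget and Rhodes~\cite{BR}.

\begin{Def}[Chain expansion]
  For a finite semigroup $T$, let $T^{\mathrm{ch}}$ be the set of
  pairs $(t,D)$ such that $t\in T$ and $D$ is a chain in $\mathfrak
  L(t)$ containing $[I,t]$ and $[t,I]$, with the multiplication
  \begin{equation*}
    (s,D)(t,E)=(st,\ Dt\cup sE).
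  \end{equation*}
  We denote by $\pi:T^{\mathrm{ch}}\to T$ the first component
  projection.
\end{Def}

The class $[s,t]$ is the maximum of the chain $Dt$ and the minimum of
the chain $sE$, so the multiplication is well defined. It is clearly
associative, and $T^{\mathrm{ch}}$ is finite. Since $[s,t]$ belongs to
the second component of $(s,D)(t,E)$, which is a chain, the
homomorphism $\pi$ is equidivisible.

\begin{Thm}
  \label{t:lifting}
  The following conditions are equivalent for a finitely generated
  profinite semigroup~$S$:
  \begin{enumerate}
  \item\label{i:lift-1} $S$ is equidivisible;
  \item\label{i:lift-2} for every continuous homomorphism
    $\varphi:S\to T$ into a finite semigroup, there is a continuous
    homomorphism $\rho:S\to T^{\mathrm{ch}}$ such that
    $\pi\circ\rho=\varphi$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Since $\pi$ is equidivisible, \eqref{i:lift-2} implies
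  \eqref{i:lift-1} by Lemma~\ref{l:finite-width}. Assume
  \eqref{i:lift-1}, and let $\varphi:S\to T$ be given. For $s\in S^I$,
  put
  \begin{equation*}
    D(s)=\{[\varphi(u),\varphi(v)]:u,v\in S^I,\ uv=s\}.
  \end{equation*}
  This set is a chain, being the image of $\mathfrak L(s)$ under an
  order-preserving mapping. Every 2-factorization of a product $ss'$
  is comparable with $(s,s')$. It therefore has the form $(u,ts')$
  with $ut=s$, or the form $(st,v)$ with $tv=s'$. Hence,
  \begin{equation}
    \label{eq:D}
    D(ss')=D(s)\varphi(s')\cup\varphi(s)D(s'),
  \end{equation}
  and so $\rho(s)=(\varphi(s),D(s))$ defines a homomorphism $S\to
  T^{\mathrm{ch}}$ such that $\pi\circ\rho=\varphi$. To prove that
  $\rho$ is continuous, it suffices to cover $S$ by finitely many
  closed sets on each of which $\rho$ is constant.

  Let $A$ be a finite generating subset of~$S$. Given a tuple
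  $\tau=(t_0,a_1,t_1,\ldots,a_k,t_k)$ with $t_h\in T^I$ and $a_h\in A$,
  put
  \begin{equation*}
    l_h=t_0\varphi(a_1)\cdots t_{h-1}\varphi(a_h),\qquad
    r_h=\varphi(a_{h+1})t_{h+1}\cdots\varphi(a_k)t_k,
  \end{equation*}
  so that $l_0=r_k=I$. Call $\tau$ a \emph{pattern} if $0\leq
  k\leq|T^I|^2$ and $(l_h,t_hr_h)\sim(l_ht_h,r_h)$ for $0\leq h\leq k$.
  There are finitely many patterns. To each of them we associate the
  closed set
  \begin{equation*}
    S_\tau=S\cap
    \varphi^{-1}(t_0)\,a_1\,\varphi^{-1}(t_1)\cdots a_k\,\varphi^{-1}(t_k),
  \end{equation*}
  where preimages are taken in~$S^I$. Let $s=s_0a_1s_1\cdots a_ks_k\in
  S_\tau$, with $\varphi(s_h)=t_h$. By~\eqref{eq:D},
  \begin{equation*}
    D(s)=\bigcup_{h=0}^k l_hD(s_h)r_h\ \cup\
    \bigcup_{h=1}^k l_{h-1}t_{h-1}D(a_h)t_hr_h.
  \end{equation*}
  Every element of the nonempty set $l_hD(s_h)r_h$ lies between
  $[l_h,t_hr_h]$ and $[l_ht_h,r_h]$, and these two classes coincide.
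  Thus, $D(s)$ depends only on $\tau$, as does $\varphi(s)$. That is,
  $\rho$ is constant on~$S_\tau$.

  Finally, let $s=b_1\cdots b_n$ with $b_1,\ldots,b_n\in A$. The pairs
  \begin{equation*}
    c_i=(\varphi(b_1\cdots b_i),\varphi(b_{i+1}\cdots b_n))
    \qquad(0\leq i\leq n)
  \end{equation*}
  satisfy $c_0\leq c_1\leq\cdots\leq c_n$. So there are at most
  $|T^I|^2$ indices $i$ such that $c_{i-1}\not\sim c_i$. Let
  $a_1,\ldots,a_k$ be the letters $b_i$ at those indices, and let
  $t_0,\ldots,t_k$ be the images under $\varphi$ of the possibly empty
  products before, between and after them. This is a pattern $\tau$
  such that $s\in S_\tau$. The union of the sets $S_\tau$ is therefore
  dense and closed, whence equal to~$S$.
\end{proof}

\begin{Thm}
  \label{t:fg-coproduct}
  Suppose that $\pv V=\pv{LI}\malcev\pv V$. Let $(S_j)_{j\in J}$ be a
  nonempty family of equidivisible pro-\pv V semigroups such that, for
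  all but finitely many $j$, the semigroup $S_j$ is finitely generated
  or a KR-cover. Then $\coprod^{\pv V}_{j\in J}S_j$ is equidivisible.
\end{Thm}

\begin{proof}
  If $S_j$ is finitely generated, then every continuous homomorphism
  from $S_j$ into a finite semigroup $T$ has width at most
  $|T^{\mathrm{ch}}|$, by Theorem~\ref{t:lifting}. In view of
  Remark~\ref{r:finite-families} and Example~\ref{eg:KR}, the family is
  uniformly equidivisible, and Theorem~\ref{t:main} applies.
\end{proof}

\section{A profinite coproduct which is not equidivisible}

Every pseudovariety closed under two-sided Karnofsky--Rhodes expansion
contains~\pv{LI}. The next theorem thus gives a negative answer to the
first question of \cite[Problem~9.3]{AC22} for all of them at once.

\begin{Thm}
  \label{t:counterexample}
  There is a metrizable equidivisible pro-\pv{LI} semigroup $S$ such
  that, for every pseudovariety \pv V containing \pv{LI} and every
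  infinite set $J$, the semigroup $\coprod^{\pv V}_{j\in J}S$ is not
  equidivisible.
\end{Thm}

The construction exploits the classical fact that the Cantor set
becomes connected when the two endpoints of each gap are identified.
We place a Cantor set in $S$ in such a way that a small quotient of
$S$ must identify the endpoints of all short gaps.

\subsection{A family of contractions}

Let $Y$ be the set of infinite binary sequences $u=u_1u_2\cdots$. The
distance between distinct sequences is $2^{-n}$, where $n$ is the
length of their longest common prefix. Endow $L=Y\times Y$ with the
maximum metric~$d$, which makes it a compact ultrametric space of
diameter~$1$. Under digitwise addition modulo~$2$, the space $L$ is a
group whose translations are isometries. The mapping $\sigma:L\to Y$
given by $\sigma(u,v)=u_1v_1u_2v_2\cdots$ is injective and does not
increase distances.

For a finite binary word $p$ and $\varepsilon\in\{0,1\}$, let
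\begin{equation*}
  y_p^0=p01^\infty,\qquad y_p^1=p10^\infty,\qquad
  z_p^\varepsilon=(y_p^\varepsilon,0^\infty)\in L.
\end{equation*}
The sequences $y_p^\varepsilon$ are pairwise distinct. If $p$ is
nonempty, let $p'$ be obtained by deleting its last letter, and define
$x_p:L\to L$ by
\begin{equation*}
  x_p(l)=\bigl(y_p^\varepsilon,\ 0^{|p|}\sigma(l+z_{p'}^\varepsilon)\bigr),
  \qquad\text{where } l=(u,v)\text{ and }\varepsilon=u_{|p|}.
\end{equation*}
The digit of $y_{p'}^\varepsilon$ in position $|p|$ is $\varepsilon$,
so that
\begin{equation}
  \label{eq:gaps}
  x_p(z_{p'}^\varepsilon)=z_p^\varepsilon\qquad(\varepsilon=0,1).
\end{equation}

\begin{Lemma}
  \label{l:contractions}
  The mappings $x_p$ are injective and have pairwise disjoint images.
  Moreover, $\diam x_p(L)\leq2^{-|p|}$ and
  $d(x_p(l),x_p(l'))\leq\frac12d(l,l')$ for all $l,l'\in L$.
\end{Lemma}

\begin{proof}
  The first component of $x_p(l)$ determines $p$ and $\varepsilon$,
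  and the second component then determines~$l$. The bound on the
  diameter holds because $x_p(L)\subseteq pY\times0^{|p|}Y$. If $l$ and
  $l'$ give the same value of $\varepsilon$, then
  $d(x_p(l),x_p(l'))\leq2^{-|p|}d(l,l')$. Otherwise,
  $d(l,l')\geq2^{1-|p|}$, while $d(x_p(l),x_p(l'))\leq2^{-|p|}$.
\end{proof}

Let $X$ be the set of all the mappings $x_p$, viewed as an alphabet. A
word $w\in X^*$ acts on $L$ by composition, its last letter acting
first. The first assertion of Lemma~\ref{l:contractions} allows us to
cancel letters one at a time, which gives the following property:
\begin{equation}
  \label{eq:cancel}
  \begin{gathered}
    \text{if $w(l)=w'(l')$ and $|w|\leq|w'|$,}\\
    \text{then $w'=wt$ and $l=t(l')$ for some $t\in X^*$.}
  \end{gathered}
\end{equation}
As no nonempty word acts as the identity, distinct words act
differently. No word acts as a constant. We also have $\diam
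w(L)\leq2^{-|w|}$, and $\diam w(L)\leq2^{-|p|}$ whenever $x_p$ occurs
in~$w$. Hence,
\begin{equation}
  \label{eq:null}
  \text{for each $\delta>0$, only finitely many $w\in X^+$ satisfy
    $\diam w(L)\geq\delta$.}
\end{equation}

\subsection{The semigroup and its finite quotients}

Let $M$ be the monoid of all mappings $L\to L$ that do not increase
distances, with the uniform metric. It is a compact monoid, by the
Arzel\`a--Ascoli theorem. For each $n$, it acts continuously on the
finite partition of $L$ into closed balls of radius $2^{-n}$. These
actions separate the points of $M$, and so $M$ is profinite.

Denote by $\tilde w$ the reversal of a word~$w$. Inside the profinite
semigroup $M\times M^{\mathrm{op}}$, we identify each $w\in X^+$ with
the pair $(w,\tilde w)$, and we write $\langle l,r\rangle$ for the pair
of constant mappings with values $l,r\in L$. Let
\begin{equation*}
  K=\{\langle l,r\rangle:l,r\in L\}
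  \qquad\text{and}\qquad S=X^+\uplus K.
\end{equation*}
Then $S$ is a subsemigroup of $M\times M^{\mathrm{op}}$. Words are
multiplied by concatenation, and
\begin{equation*}
  w\langle l,r\rangle=\langle w(l),r\rangle,\qquad
  \langle l,r\rangle w=\langle l,\tilde w(r)\rangle,\qquad
  \langle l,r\rangle\langle l',r'\rangle=\langle l,r'\rangle.
\end{equation*}

\begin{Lemma}
  \label{l:S}
  The semigroup $S$ is an equidivisible pro-\pv{LI} semigroup in which
  the elements of $X^+$ are isolated.
\end{Lemma}

\begin{proof}
  The set $K$ is compact and, by~\eqref{eq:null}, it contains the
  limit of every convergent sequence of distinct words. Hence, $S$ is
  closed in $M\times M^{\mathrm{op}}$ and words are isolated in~$S$.
  The idempotents of $S$ are the elements $e$ of $K$, and they satisfy
  $eSe=\{e\}$. Every idempotent of a finite continuous homomorphic
  image of $S$ is the image of an idempotent, so $S$ is pro-\pv{LI}.

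  The 2-factorizations of a word are the same in $S$ as in $X^+$, so
  they form a chain. Apart from the minimum and the maximum, the
  2-factorizations of $\langle l,r\rangle$ are of three types:
  \begin{enumerate}
  \item[(a)] $(w,\langle l',r\rangle)$, with $w\in X^+$ and $w(l')=l$;
  \item[(b)] $(\langle l,r'\rangle,\langle l',r\rangle)$;
  \item[(c)] $(\langle l,r'\rangle,w)$, with $w\in X^+$ and $\tilde
    w(r')=r$.
  \end{enumerate}
  Any two of type~(a) are comparable by~\eqref{eq:cancel}. So are any
  two of type~(c), by~\eqref{eq:cancel} applied to the reversed words.
  In all other cases, one of the two has the form $(u,\langle
  l',r\rangle)$ and the other has the form $(\langle l,r'\rangle,v)$.
  Then $t=\langle l',r'\rangle$ satisfies $ut=\langle l,r'\rangle$ and
  $tv=\langle l',r\rangle$, so they are comparable as well.
\end{proof}

Fix a point $r\in L$. For $y\in Y$, let
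$k(y)=\langle(y,0^\infty),r\rangle$. The mapping $k:Y\to S$ is
continuous.

\begin{Lemma}
  \label{l:collapse}
  Let $\rho:S\to R$ be a continuous homomorphism into a semigroup with
  at most $n$ elements. Then $\rho\circ k$ is constant on $pY$ for
  every binary word $p$ of length at least~$n$.
\end{Lemma}

\begin{proof}
  We may assume that $\rho$ is onto, so that $R\in\pv{LI}$. Let
  $|p|\geq n$. Iterating~\eqref{eq:gaps}, we get a word $w\in X^+$ of
  length $|p|$ and points $l_0,l_1\in L$ such that
  $w(l_\varepsilon)=z_p^\varepsilon$ for $\varepsilon=0,1$. Thus,
  \begin{equation*}
    k(y_p^\varepsilon)=w\,\langle l_\varepsilon,r\rangle\,\langle r,r\rangle.
  \end{equation*}
  The images under $\rho$ of these three factors lie in the minimum
  ideal of $R$, the first because $|w|\geq|R|$ and the others because
  they are idempotent. As that ideal satisfies $xyz=xz$, we obtain
  \begin{equation}
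    \label{eq:glued}
    \rho(k(y_p^0))=\rho(k(y_p^1))\qquad\text{whenever }|p|\geq n.
  \end{equation}
  By uniform continuity, $\rho\circ k$ is constant on $pY$ for all
  sufficiently long words~$p$. If $|p|\geq n$ and $\rho\circ k$ is
  constant on each of $p0Y$ and $p1Y$, then it is constant on $pY$
  by~\eqref{eq:glued}, since $y_p^0\in p0Y$ and $y_p^1\in p1Y$. The
  lemma follows by downward induction on~$|p|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counterexample}]
  Let $T=\{\alpha,\beta,0\}$ be the semigroup in which every product
  is~$0$. Given $n\geq1$, let $p=0^n$, $a=x_{p0}$ and $b=x_{p1}$.
  Define $\varphi_n:S\to T$ by sending $a$ to $\alpha$, $b$ to $\beta$,
  and all other elements to~$0$. This is a homomorphism because
  $a,b\notin S^2$, and it is continuous because $a$ and $b$ are
  isolated.

  We claim that $\wid(\varphi_n)>n$. Suppose that
  $\varphi_n=\lambda\circ\rho$, where $\rho:S\to R$ is a continuous
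  homomorphism, $|R|\leq n$, and $\lambda$ is equidivisible. Let
  $c=k(y_p^0)$. By~\eqref{eq:gaps}, we have $ac=k(y_{p0}^0)$ and
  $bc=k(y_{p1}^0)$. Both $y_{p0}^0$ and $y_{p1}^0$ belong to $pY$, so
  Lemma~\ref{l:collapse} gives $\rho(a)\rho(c)=\rho(b)\rho(c)$. It
  follows that $(\alpha,0)$ and $(\beta,0)$ are comparable in~$T$.
  This is impossible, since $\alpha\notin\beta T^I$ and
  $\beta\notin\alpha T^I$, and the claim is proved.

  Therefore, no infinite family of copies of $S$ is uniformly
  equidivisible. The result now follows from Lemma~\ref{l:S} and the
  ``only if'' part of Theorem~\ref{t:main}.
\end{proof}

\section{Pseudovarieties whose coproducts preserve equidivisibility}

We now let \pv V be arbitrary. Say that \pv V has \emph{bounded index}
if it satisfies the pseudoidentity $x^{\omega+n}=x^n$ for some
$n\geq1$. Say that \pv V is \emph{degenerate} if it has bounded index
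and is contained in~\pv{LG}.

\begin{Thm}
  \label{t:classification}
  The following conditions are equivalent for a pseudovariety of
  semigroups~\pv V:
  \begin{enumerate}
  \item\label{i:c1} the class of equidivisible pro-\pv V semigroups is
    closed under finite \pv V-coproducts;
  \item\label{i:c2} every \pv V-coproduct of finitely generated
    equidivisible pro-\pv V semigroups is equidivisible;
  \item\label{i:c3} every finite \pv V-coproduct of one-generated
    equidivisible pro-\pv V semigroups is equidivisible;
  \item\label{i:c4} $\pv V=\pv{LI}\malcev\pv V$ or \pv V is degenerate.
  \end{enumerate}
  Moreover, the class of equidivisible pro-\pv V semigroups is closed
  under arbitrary \pv V-coproducts if and only if \pv V is degenerate.
\end{Thm}

We need two lemmas. The first is a profinite form of the fact,
attributed to Rees in \cite[Theorem~1.9]{MS}, that in an equidivisible
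semigroup every element of finite order belongs to a subgroup.

\begin{Lemma}
  \label{l:index}
  Let $s$ be an element of an equidivisible profinite semigroup. If
  $s^{\omega+n}=s^n$ for some $n\geq1$, then $s^{\omega+1}=s$.
\end{Lemma}

\begin{proof}
  Take $n$ minimum and suppose that $n\geq2$. The 2-factorizations
  $(s,s^{n-1})$ and $(s^{\omega+1},s^{\omega+n-1})$ of $s^n$ are
  comparable. So there is $t$ such that $s^{n-1}=ts^{\omega+n-1}$ or
  $s=s^{\omega+1}t$. Then $s^{n-1}s^\omega=s^{n-1}$ or $s^\omega s=s$,
  contrary to the choice of~$n$.
\end{proof}

\begin{Lemma}
  \label{l:monogenic}
  If\/ \pv V does not have bounded index, then \Om{\{a\}}V is
  equidivisible.
\end{Lemma}

\begin{proof}
  This commutative semigroup is the union of the set of powers $a^n$
  ($n\geq1$) with its minimum ideal $G$, which is a group with
  identity~$a^\omega$. By hypothesis, no $a^n$ lies in~$G$, and so
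  these powers are distinct. The 2-factorizations of $a^n$ are then
  the pairs $(a^i,a^{n-i})$, where $a^0=I$, and they form a chain.

  Let $(u,v)$ and $(x,y)$ be 2-factorizations of an element of~$G$.
  Each of them has a component in~$G$. If $v,x\in G$, then
  $t=(ua^\omega)^{-1}x$ satisfies $ut=x$ and $ty=v$. The case $u,y\in
  G$ is symmetric. Otherwise, up to symmetry, we have $v,y\in G$,
  $u=a^i$ and $x=a^j$ with $i\leq j$. Cancelling $a^{\omega+i}$ in $G$
  gives $v=a^{j-i}y$, whence $(u,v)\leq(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classification}]
  Suppose first that \pv V is degenerate, and let $Q$ be any \pv
  V-coproduct of equidivisible pro-\pv V semigroups. By
  Lemma~\ref{l:index}, the factors are unions of groups. So every
  finite continuous homomorphic image $T$ of $Q$ is generated by
  elements of subgroups. As $T\in\pv{LG}$, these elements lie in the
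  minimum ideal. Thus, $T$ is completely simple, and hence
  equidivisible~\cite{MS}. The identity mapping of $T$ is then
  equidivisible, and Lemma~\ref{l:finite-width} shows that $Q$ is
  equidivisible.

  Together with Corollary~\ref{c:finite} and
  Theorem~\ref{t:fg-coproduct}, this shows that \eqref{i:c4} implies
  both \eqref{i:c1} and \eqref{i:c2}. Each of these clearly
  implies~\eqref{i:c3}.

  Assume~\eqref{i:c3}, and suppose that \pv V does not have bounded
  index. For a finite alphabet $A$, the semigroup \Om AV is the \pv
  V-coproduct of $|A|$ copies of \Om{\{a\}}V, so it is equidivisible by
  Lemma~\ref{l:monogenic}. Since \pv{CS} has bounded index,
  Theorem~\ref{t:known} yields $\pv V=\pv{LI}\malcev\pv V$.

  Still assuming~\eqref{i:c3}, suppose that \pv V has bounded index.
  We adapt an argument from \cite[Section~5]{AC17}. The \pv V-coproduct
  $Q$ of two trivial semigroups $\{e\}$ and $\{f\}$ is equidivisible.
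  By Lemma~\ref{l:index}, we have $e\cdot f=(ef)^\omega\cdot ef$
  in~$Q$. Comparing these 2-factorizations, we get $f\in Q^Ief$ or
  $e\in(ef)^\omega Q^I$. If \pv V contained \pv{Sl}, then $Q$ would map
  to the semilattice $\{0,1\}$ both by $(e,f)\mapsto(0,1)$ and by
  $(e,f)\mapsto(1,0)$, which excludes the two possibilities. Hence,
  $\pv V\subseteq\pv{LG}$, and so \pv V is degenerate. This
  establishes~\eqref{i:c4}.

  In the last assertion of the theorem, the ``if'' part was proved in
  the first paragraph. Conversely, closure under arbitrary \pv
  V-coproducts implies \eqref{i:c1}, whence~\eqref{i:c4}. The case $\pv
  V=\pv{LI}\malcev\pv V$ is ruled out by
  Theorem~\ref{t:counterexample}.
\end{proof}

By Theorem~\ref{t:main}, if $\pv V=\pv{LI}\malcev\pv V$ and a pro-\pv V
semigroup has the lifting property~\eqref{i:lift-2} of
Theorem~\ref{t:lifting}, then every \pv V-coproduct of copies of it is
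equidivisible. We do not know whether the converse holds without
finite generation.

\begin{Problem}
  Let $S$ be a profinite semigroup such that infinite families of
  copies of $S$ are uniformly equidivisible. Does every continuous
  homomorphism from $S$ into a finite semigroup $T$ lift to a
  continuous homomorphism into $T^{\mathrm{ch}}$?
\end{Problem}

\end{document}
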